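\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Quot{{\rm Quot}}
\def\calF{{\mathcal F}}
\def\calU{{\mathcal U}}
\def\bbN{{\mathbb N}}
\def\frm{{\mathfrak m}}

\begin{document}

\title{Complete domains of finite character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a domain which is complete with respect to a non-zero
element $\pi$. We show that if $D$, or merely $D[1/\pi]$, is a locally
finite intersection of valuation rings, then $D[1/\pi]$ is a Krull
domain. The valuation rings may have any rank and need not be
localizations. In particular, for an arbitrary domain $R$, the ring
$R[[X]]$ is such an intersection if and only if $R$ is a Krull domain.
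This strengthens the theorem of Paran and Temkin on generalized Krull
domains. We also prove an analogue for weakly Krull domains.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be an integral domain, and let $\calF$ be a family of
valuations of $\Quot(R)$, with valuation rings $R_v$. Consider the
following conditions:

(a) Every $R_v$ is a localization of $R$ at a prime ideal.

(b) $R=\bigcap_{v\in\calF}R_v$.

(c) A non-zero element of $R$ is a non-unit in only finitely many $R_v$.

The ring $R$ is a {\bf generalized Krull domain} if all three hold for
some family of rank-1 valuations, and a {\bf Krull domain} if these
valuations can be taken discrete. It has {\bf finite character} if (b)
and (c) hold for some family of valuations of arbitrary rank. The last
class is much larger than the other two. For instance, it contains all
valuation rings, and the intersection of a Krull domain with any finite
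number of valuation rings of its quotient field.

The Krull property passes from $R$ to $R[[X]]$
\cite[Theorem 12.4]{Mat}. In connection with Weissauer's criterion for
Hilbertianity, Jarden asked whether the generalized Krull property does
too \cite[Problem 15.5.9(a)]{FJ}. Paran and Temkin \cite{PT} showed
that it does not when $R$ is a complete non-discrete valuation ring of
rank 1. The published version of their paper treats every generalized
Krull domain $R$ which is not Krull. Giau, Kang and Toan \cite{GKT}
then removed the hypothesis on $R$: if $R[[X]]$ is a generalized Krull
domain, then $R$ is Krull. Related results for Pr\"ufer
$v$-multiplication domains, where higher rank is allowed but (a) is
retained, appear in \cite[\S1]{AAZ}. On the other hand, Wang \cite{Wa}
has shown that the power series ring over a non-discrete valuation ring
can be a GCD domain, so (a) and (b) alone do not force the Krull
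property.

Here we show that the phenomenon depends neither on condition (a), nor
on the rank, nor on the presence of a coefficient ring. It is a
consequence of completeness. Our main result, Theorem \ref{mainth}, is
the following: {\it if a domain $D$ is $\pi$-adically complete for some
$\pi\neq0$, and $D$ or $D[1/\pi]$ has finite character, then $D[1/\pi]$
is a Krull domain.} In Huber's terminology, a complete Tate domain of
finite character is Krull. It follows that for every domain $R$, each
of the rings $R[[X_1,\ldots,X_n]]$ and $R[[X]][1/X]$ has finite
character exactly when $R$ is Krull. It also follows that the ring of
Witt vectors of a perfect domain has finite character only when that
domain is a field. One cannot avoid inverting $\pi$ in the conclusion,
and one cannot replace ``finitely'' by ``countably'' in (c).

As in \cite{PT}, the goal is to find an element with infinitely many
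zeros. We obtain it as an infinite product $a\prod(1-\pi^{e_n}u_n)$.
Products of this shape were used for power series over valuation rings
by Anderson, Kang and Park \cite{AKP}; see also \cite[\S4]{Wa}. In our
setting there is no Weierstrass preparation, and the main difficulty is
to show that the factors have any zeros at all. This is done by a Baire
category argument.

In Section \ref{secmin} we weaken the definition in the opposite
direction, keeping the localizations and giving up the valuations. A
domain is {\bf weakly Krull} if its localizations at the primes of
height 1 satisfy (b) and (c). It is a {\bf Mori domain} if it satisfies
the ascending chain condition on integral divisorial ideals. Theorem
\ref{secondth} says that if $D$ is $\pi$-adically complete, seminormal
and weakly Krull, then $D[1/\pi]$ is a Mori domain. It also measures
the failure of finiteness. For example, if $R$ is completely integrally
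closed but not Krull, then some principal ideal of $R[[X]]$ has at
least $2^{2^{\aleph_0}}$ minimal primes, and this bound is optimal.

\section{Valuations on a complete domain}\label{secval}

Throughout the paper $D$ is a domain, $0\neq\pi\in D$, and $D$ is {\bf
$\pi$-adically complete}, that is, $D=\varprojlim D/\pi^nD$. Thus
$\bigcap_n\pi^nD=0$ and $1+\pi D\subseteq D^\times$. Put $A=D[1/\pi]$
and $F=\Quot(D)$. The subgroups $\pi^nD$ form a basis of neighborhoods
of $0$ for a complete metrizable ring topology on $A$. A proper ideal
of $A$ misses the open set $1+\pi D$, hence so does its closure.
Therefore the maximal ideals of $A$ are closed.

For submodules $I,J$ of the quotient field of a domain $B$, let $(I:J)$
be the set of elements $x$ of that field with $xJ\subseteq I$. A
non-zero ideal $I$ of $B$ is {\bf divisorial} if $I=(B:(B:I))$. An
element $u\in\Quot(B)$ is {\bf almost integral} over $B$ if
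$bB[u]\subseteq B$ for some $0\neq b\in B$. These elements form a ring,
and $B$ is {\bf completely integrally closed} if this ring is $B$. We
use the classical fact that a domain is Krull if and only if it is a
completely integrally closed Mori domain
\cite[VII, \S1.3, Theorem 2]{Bou}. Fields count as Krull domains, and
$\bbN=\{1,2,\ldots\}$.

The next remark describes the model for our construction. The proofs do
not depend on it.

\begin{remark}
Let $V$ be the ring of a complete non-discrete real valuation $w$.
Choose non-zero $a,t_1,t_2,\ldots\in V$ with $w(t_n)>0$ and
$\sum w(t_n)\le w(a)$. Then $a\prod_n(1-X^n/t_n)$ converges in
$V[[X]]$, and it vanishes at the points $t_n^{1/n}$ of the open unit
disc. Two things are used here. First, the single element $a$ clears
the denominators of all the products of distinct $1/t_n$. Second, each
factor has a zero. Lemma \ref{chainlem} and Proposition \ref{zeroprop}
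are the general forms of these two facts. \qed
\end{remark}

\begin{lemma}\label{chainlem}
Let $B$ be a domain which is not Krull. Then there exist $0\neq a\in B$
and $B$-submodules $J_1,J_2,\ldots$ of $\Quot(B)$ such that
$B\subsetneq J_n$ and $aJ_1\cdots J_n\subseteq B$ for all $n$.
\end{lemma}
\begin{proof}
If some $u\notin B$ is almost integral over $B$, take $J_n=B[u]$ for
all $n$. Otherwise there is a chain
$I_0\subsetneq I_1\subsetneq\cdots\subseteq B$ of divisorial ideals.
Take $0\ne a\in I_0$ and $J_n=(I_n:I_{n-1})$. Then $B\subseteq J_n$ and
$aJ_1\cdots J_n\subseteq I_n$. Moreover, $I_n(B:I_{n-1})\subseteq J_n$.
So $J_n=B$ would give $I_n\subseteq(B:(B:I_{n-1}))=I_{n-1}$, which is
false.
\end{proof}

Since $1\in J_n$, the lemma gives $a\prod_{n\in S}u_n\in B$ for every
finite $S\subseteq\bbN$ and all $u_n\in J_n$.

The following lemma is a variation on Banach's proof of the open
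mapping theorem.

\begin{lemma}\label{bairelem}
Let $M$ be a closed ideal of $A$, let $h\in M$ and let $r\geq0$.
Suppose that among any $r+1$ elements of $M$ there is one which lies in
the ideal generated by $h$ and the other $r$. Then there exist
$x_1,\ldots,x_r\in M$ and $N\ge0$ with
$$\pi^N(M\cap D)\subseteq hD+x_1D+\cdots+x_rD.$$
In particular, $M$ is generated by $h,x_1,\ldots,x_r$.
\end{lemma}
\begin{proof}
The group $M_0=M\cap D$ is completely metrizable, and the subgroups
$\pi^kM_0=M\cap\pi^kD$ form a basis of neighborhoods of $0$ in it. By
assumption, the product of $r+1$ copies of $M_0$ is the union of the
countably many sets
$$E_{i,n}=\Big\{(y_0,\ldots,y_r)\ \Big|\
\pi^ny_i\in hD+\sum_{j\neq i}y_jD\Big\},\qquad 0\le i\le r,\ n\geq0.$$
By Baire's theorem and symmetry, the closure of some $E_{0,n}$ contains
a box $\prod_{j=0}^r(x_j+\pi^kM_0)$. Put $N=n+k$ and
$L=hD+x_1D+\cdots+x_rD$.

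Let $y\in x_0+\pi^kM_0$. Some point of $E_{0,n}$ is congruent to
$(y,x_1,\ldots,x_r)$ modulo $\pi^{N+1}M_0$ in each coordinate. Hence
$\pi^ny\in L+\pi^{N+1}M_0$. Subtracting the same relation for $y=x_0$,
we get
$$\pi^NM_0\subseteq L+\pi\cdot\pi^NM_0.$$
By iteration, every element of $\pi^NM_0$ has the form
$\sum_{j\geq0}\pi^jl_j$ with $l_j\in L$. Such a sum lies in $L$, since
the resulting series of coefficients of $h,x_1,\ldots,x_r$ converge in
$D$.
\end{proof}

\begin{lemma}\label{unitlem}
Let $m$ be a non-zero non-unit of $A$, and suppose that
$\pi^N(mA\cap D)\subseteq mD$. Then $m-\pi^e$ is a non-unit of $A$ for
every $e>N$.
\end{lemma}
\begin{proof}
Suppose $(m-\pi^e)y=1$ with $y\in A$. Put $t=\pi^ey$, so that $my=1+t$.
Since $t\neq0$, there is a largest integer $j$ with $t\in\pi^jD$. If
$j\geq1$ then $my$ is a unit, which is impossible. If $j\le0$ then
$my\in mA\cap\pi^jD\subseteq\pi^{j-N}mD$. Hence $t\in\pi^{j+e-N}D$,
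contrary to the choice of $j$.
\end{proof}

\begin{proposition}\label{zeroprop}
Suppose $A$ has finite character, and let $J$ be an $A$-submodule of
$F$ with $A\subsetneq J$. Then there exists $u\in J$ such that
$1\notin(1-\pi^eu)A$ for infinitely many $e\in\bbN$.
\end{proposition}
\begin{proof}
Assume the contrary: for each $u\in J$ we have $1\in(1-\pi^eu)A$ for
all large $e$. Let $\Delta$ be the set of non-zero $d\in A$ with
$1/d\in J$. A divisor in $A$ of an element of $\Delta$ again lies in
$\Delta$. Given $d\in\Delta$ and $c\in A$, the assumption applied to
$u=c/d$ shows that $d-\pi^ec$ divides $d$ for large $e$. It then
divides $c$ as well, because $\pi\in A^\times$. Thus
\begin{equation}\label{bezout}
dA+cA=(d-\pi^ec)A\quad\text{and}\quad d-\pi^ec\in\Delta
\qquad\text{for all large }e.
\end{equation}

Choose $u\in J\setminus A$, and $e$ such that $h=(1-\pi^eu)^{-1}$
exists and lies in $A$. Then $h\in\Delta$, and $h$ is not a unit of
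$A$, since $u\notin A$. By \eqref{bezout} and induction, every finitely
generated ideal of $A$ containing $h$ is generated by one element of
$\Delta$.

Let $M$ be a maximal ideal of $A$ containing $h$. It is closed, and we
check the remaining hypothesis of Lemma \ref{bairelem}. Let $\calF$ be
a family satisfying (b) and (c) for $A$, and let $v_1,\ldots,v_r$ be
its members which are positive at $h$. Let $y_0,\ldots,y_r\in M$. For
each $1\le k\le r$ select an index $i$ at which $v_k(y_i)$ is minimal.
Some index, say $0$, is never selected. Write
$hA+y_1A+\cdots+y_rA=dA$. Then $v_k(y_0)\geq v_k(d)$ for each $k$. For
every other $v\in\calF$ we have $v(d)=0\le v(y_0)$, because $d$ divides
$h$. By (b), $y_0\in dA$, as required.

By Lemma \ref{bairelem}, $M$ is finitely generated, so $M=mA$ with
$m\in\Delta$. The elements $h,x_1,\ldots,x_r$ of that lemma lie in
$\pi^{-l}mD$ for some $l$. Hence $\pi^N(mA\cap D)\subseteq mD$ for some
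$N$, and by Lemma \ref{unitlem} the element $m-\pi^e$ is a non-unit for
all large $e$. This contradicts \eqref{bezout} with $d=m$ and $c=1$.
\end{proof}

\begin{theorem}\label{mainth}
Let $D$ be a $\pi$-adically complete domain, where $\pi\neq0$. If $D$
or $D[1/\pi]$ has finite character, then $D[1/\pi]$ is a Krull domain.
\end{theorem}
\begin{proof}
Suppose the valuation rings $D_v$ satisfy (b) and (c) for $D$. Then
$\pi$ is a unit in almost all of them, so $A=\bigcap D_v[1/\pi]$. The
rings $D_v[1/\pi]$ are valuation rings (possibly equal to $F$) and they
satisfy (c). So in both cases $A$ has finite character. Fix a family
$\calF$ satisfying (b) and (c) for $A$.

For $v\in\calF$ and $u\in F$ there is at most one $e\in\bbN$ with
$v(1-\pi^eu)>0$. Indeed, for $e<e'$ the element
$$(1-\pi^{e'}u)-\pi^{e'-e}(1-\pi^eu)=1-\pi^{e'-e}$$
is a unit of $A$.

Suppose that $A$ is not Krull, and take $a,J_1,J_2,\ldots$ as in Lemma
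\ref{chainlem}. After multiplying $a$ by an integer power of $\pi$ we
have $a\in D\setminus\pi D$. We construct inductively non-zero elements
$g_n\in J_n$ and valuations $v_n\in\calF$ such that:
\begin{enumerate}
\item[(i)] $v_n(g_n)>0$;
\item[(ii)] $v_i(g_n)\le0$ for all $i<n$;
\item[(iii)] $a(g_n-1)\prod_{i\in S}g_i\in\pi^nD$ for all
$S\subseteq\{1,\ldots,n-1\}$.
\end{enumerate}
At the $n$-th step, let $u\in J_n$ be given by Proposition
\ref{zeroprop}, and consider $g_n=1-\pi^eu$. For all large $e$ it is
non-zero, and it satisfies (ii) by the preceding paragraph. The
finitely many elements $au\prod_{i\in S}g_i$ lie in $A$, so (iii) also
holds for all large $e$. Among these $e$ choose one with
$g_n^{-1}\notin A$. By (b), some $v_n\in\calF$ satisfies (i).

By (iii), the products $ag_1\cdots g_n$ lie in $D$ and converge to an
element $f\in a+\pi D$. In particular, $f\neq0$. Fix $k\in\bbN$. Again
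by (iii), the same products with the factor $g_k$ omitted converge to
some $f_k\in D$. Writing $g_k$ as a quotient of two elements of $D$,
clearing the denominator and passing to the limit, we get $f=g_kf_k$.
Hence $v_k(f)\geq v_k(g_k)>0$ for every $k$. By (i) and (ii) the
valuations $v_k$ are pairwise distinct. This contradicts (c).
\end{proof}

If $\pi$ is a prime element, then every non-zero element of $D$ is a
power of $\pi$ times an element outside $\pi D$. Hence $D_{\pi D}$ is a
discrete valuation ring and
\begin{equation}\label{primeeq}
D=A\cap D_{\pi D}.
\end{equation}
In this case $D$ is Krull whenever $A$ is.

\begin{corollary}\label{seriescor}
Let $R$ be any domain and let $n\geq1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is a Krull domain.
\item[(ii)] $R[[X_1,\ldots,X_n]]$ has finite character.
\item[(iii)] $R[[X]][1/X]$ has finite character.
\end{enumerate}
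\end{corollary}
\begin{proof}
If $R$ is Krull, then so are the other two rings
\cite[Theorems 12.1 and 12.4]{Mat}. Conversely, under (ii) or (iii),
Theorem \ref{mainth} shows that $R[[X_1,\ldots,X_n]][1/X_n]$ or
$R[[X]][1/X]$ is Krull. The intersection of either ring with the
subfield $\Quot(R)$ is $R$, so $R$ is Krull.
\end{proof}

\begin{corollary}
Let $R$ be a perfect domain of characteristic $p$ which is not a field.
Then neither the ring of Witt vectors $W(R)$ nor $W(R)[1/p]$ has finite
character.
\end{corollary}
\begin{proof}
The ring $W(R)$ is a $p$-adically complete domain with $W(R)/(p)=R$. If
one of the two rings has finite character, then $W(R)$ is Krull, by
Theorem \ref{mainth} and \eqref{primeeq}. For $0\neq x\in R$ the
Teichm\"uller lift $[x]$ is a $p^n$-th power for all $n$, so every
discrete valuation vanishes on it. Hence $[x]$ is a unit, and so is
$x$. Thus $R$ is a field, a contradiction.
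\end{proof}

\begin{corollary}
Let $B$ be a generalized Krull domain, with defining family $\calF$,
which is complete with respect to a non-zero ideal $I$. Then every
non-discrete $v\in\calF$ is positive on $I$. In particular, all but
finitely many members of $\calF$ are discrete.
\end{corollary}
\begin{proof}
Suppose $v(\pi)=0$ for some $\pi\in I$. The ring $B$ is $\pi$-adically
separated. For $b_n\in B$ the series $s_k=\sum_{n\geq k}\pi^{n-k}b_n$
converge $I$-adically, and $s_0-\sum_{n<k}\pi^nb_n=\pi^ks_k$. So $B$ is
$\pi$-adically complete, and $B[1/\pi]$ is Krull. By (a), the valuation
ring of $v$ is a localization of $B[1/\pi]$. Hence it is Krull, and $v$
is discrete.
\end{proof}

\begin{remark}
Let $K$ be an algebraically closed field, complete under a non-trivial
real valuation $w$, with valuation ring $V$ and maximal ideal $\frm$.

(i) The ring $V$ has finite character and is $\pi$-adically complete
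for $0\ne\pi\in\frm$, but it is not Krull. So $\pi$ must be inverted in
the conclusion of Theorem \ref{mainth}. The ring $V[X]$, with $\pi=X$,
shows that completeness is needed.

(ii) Corollary \ref{seriescor} fails if countably many exceptions are
allowed in (c). Extend $w$ to a valuation on $V[[X]]$ by
$w(f)=\inf w(f_i)=\lim_{w(t)\to0^+}w(f(tX))$, as in \cite[\S2]{PT}. Let
$\calF$ consist of $w$ and the orders of vanishing at the points of
$\frm$. By Weierstrass preparation, a non-zero series has finitely many
zeros in each disc $tV$ with $0\neq t\in\frm$, hence countably many in
$\frm$. Suppose that all members of $\calF$ are non-negative at
$h=f/g$. Again by Weierstrass preparation, $h$ is a power series
$\sum h_iX^i$ which converges on each of these discs, and
$w(h_i)+iw(t)\geq w(f(tX))-w(g(tX))$. Letting $w(t)\to0$ we get
$w(h_i)\geq w(h)\geq0$. So $\calF$ satisfies (b). \qed
\end{remark}

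\section{Minimal primes in a complete domain}\label{secmin}

We keep the notation $D,\pi,A,F$, but no family of valuations is given.
In its place we use the following condition:

\smallskip
$(*)$ There is a ring $O$ with $D\subseteq O\subseteq F$, such that
$O[1/\pi]=F$ and $O\cap A=D$.
\smallskip

If $\pi$ is prime, then $(*)$ holds with $O=D_{\pi D}$, by
\eqref{primeeq}. If $D$ is weakly Krull, it holds with $O=\bigcap D_P$,
where $P$ runs over the finitely many primes of height 1 containing
$\pi$. Indeed, $D_P[1/\pi]=F$ for these primes, and $A\subseteq D_P$
for all the other primes of height 1.

Assume $(*)$. Then $\pi$ is a non-unit of $O$, and every non-zero ideal
of $O$ contains a power of $\pi$. Hence $\bigcap_n\pi^nO=0$ and
$1+\pi O\subseteq O^\times$. It follows that the subgroups $\pi^nO$
define a Hausdorff field topology on $F$. Since $\pi^nO\cap D=\pi^nD$,
it induces the $\pi$-adic topology on $D$. As $D$ is complete, it is
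closed in $F$.

\begin{lemma}\label{interiorlem}
Assume $(*)$. Let $0\neq b\in D$, and suppose that $u\in O$ is not
almost integral over $D$. Then the set of $c\in\pi D$ with
$b/(1-cu)\in D$ has empty interior in $D$.
\end{lemma}
\begin{proof}
Suppose the set contains $c+\pi^kD$, where $k\geq1$. Put
$\beta=b/(1-cu)\in D$ and $z=u/(1-cu)\in O$. We claim that for all
$n\geq0$,
\begin{equation}\label{taylor}
\frac{\beta z^n}{1-\pi^ez}\in D\qquad\text{for all }e\geq k.
\end{equation}
For $n=0$ this element is $b/(1-(c+\pi^e)u)$, so the claim holds.
Assume it for $n$. Letting $e\to\infty$ we get $\beta z^n\in D$,
because $D$ is closed. Therefore
$$\frac{\beta z^{n+1}}{1-\pi^ez}
=\pi^{-e}\Big(\frac{\beta z^n}{1-\pi^ez}-\beta z^n\Big)\in O\cap A=D.$$
This proves \eqref{taylor}, and shows that $\beta z^n\in D$ for all
$n$.

Now $u=z/(1+cz)$ and $cz\in\pi O$. So for each $m\geq0$,
$$\beta u^m=\sum_{j\geq0}\binom{-m}{j}c^j\beta z^{m+j}\in D.$$
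Thus $u$ is almost integral over $D$, a contradiction.
\end{proof}

\begin{proposition}\label{manyprop}
Assume $(*)$. Let $0\neq a\in D$ and $u_1,u_2,\ldots\in O$. Suppose
that $a\prod_{n\in S}u_n\in D$ for every finite $S\subseteq\bbN$, and
that no $u_n$ is almost integral over $D$. Then some non-zero principal
ideal of $D$ has at least $2^{2^{\aleph_0}}$ minimal primes.
\end{proposition}
\begin{proof}
The space $\Omega=\prod_{n\in\bbN}\pi^nD$ is completely metrizable. For
$c=(c_n)\in\Omega$ and any $S\subseteq\bbN$ put
$$f_S(c)=a\prod_{n\in S}(1-c_nu_n).$$
On expanding, we see that every finite subproduct lies in $D$, and that
inserting the $n$-th factor changes it by an element of $\pi^nD$. So
the product converges uniformly in $c$, and $f_S\colon\Omega\to D$ is
continuous. Its values lie in the closed set $a(1+\pi O)$, so they are
non-zero. For disjoint $S,T$ we have
\begin{equation}\label{prodeq}
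f_Sf_T=af_{S\cup T}.
\end{equation}
Put $f=f_\bbN$ and $h_n=f_{\bbN\setminus\{n\}}$, so that
$f=(1-c_nu_n)h_n$.

For $n,k\in\bbN$ the set
$$Z_{n,k}=\{c\in\Omega\mid(ah_n(c))^k/(1-c_nu_n)\in D\}$$
is closed. The function $h_n$ does not depend on $c_n$. Varying only
this coordinate, we see from Lemma \ref{interiorlem} that $Z_{n,k}$ has
empty interior. By Baire's theorem some $c$ lies outside all the
$Z_{n,k}$. Fix such a $c$ and drop it from the notation. Then no power
of $ah_n$ lies in $fD$, so there is a prime $P_n$ of $D$ with
$f\in P_n$ and $ah_n\notin P_n$. If $n\notin S$, then $f_S$ divides
$ah_n$ by \eqref{prodeq}, hence $f_S\notin P_n$.

Let $\calU$ be an ultrafilter on $\bbN$. The elements $x\in D$ with
$\{n\mid x\in P_n\}\in\calU$ form a prime ideal containing $f$. Inside
it choose a minimal prime $Q_\calU$ of $fD$. If $S\notin\calU$, then
$f_S\notin Q_\calU$ by the preceding paragraph. If $S\in\calU$, then
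$f_{\bbN\setminus S}\notin Q_\calU$ and
$f_Sf_{\bbN\setminus S}=af\in Q_\calU$, so $f_S\in Q_\calU$. Thus
$Q_\calU$ determines $\calU$. Finally, there are $2^{2^{\aleph_0}}$
ultrafilters on $\bbN$ \cite[Theorem 7.6]{Je}.
\end{proof}

A domain $B$ is {\bf seminormal} if it contains every $y\in\Quot(B)$
with $y^2,y^3\in B$. By descending induction, it then contains every
$y$ with $y^k\in B$ for all large $k$. Seminormality passes to
localizations. The next lemma belongs to the known theory of seminormal
one-dimensional domains (cf.\ \cite{GKR}). We include a proof.

\begin{lemma}\label{locallem}
Let $(B,\frm)$ be a seminormal local domain of dimension $1$, and let
$T$ be the ring of elements almost integral over $B$. Then $\frm$ is an
ideal of $T$. If $T$ is Krull, then $B$ is a Mori domain.
\end{lemma}
\begin{proof}
Let $x\in\frm$ and $u\in T$, and take $0\neq b\in B$ with
$bB[u]\subseteq B$. For large $k$ we have $x^k\in b\frm$, so
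$(xu)^k\in\frm$. Hence $xu\in B$, and then $xu\in\frm$.

Suppose $T$ is Krull. For $0\neq x\in\frm$ the ring $T[1/x]$ is a
field, so $T$ has only finitely many primes of height 1. Hence $T$ is a
principal ideal domain \cite[Theorem 12.2]{Mat}. Let $I$ be a
non-principal divisorial ideal of $B$. Since $B$ is local, $I$ is not
invertible, so $I(B:I)\subseteq\frm$. Then $TI(B:I)\subseteq B$, so
$TI\subseteq I$ and $I$ is an ideal of $T$. Next, if
$0\neq xB\subsetneq yB$, then $x/y\in\frm$ is a non-unit of $T$, so
$xT\subsetneq yT$. Thus a strictly ascending chain of divisorial ideals
of $B$ has finitely many non-principal members and finitely many
principal ones.
\end{proof}

\begin{theorem}\label{secondth}
Let $D$ be a $\pi$-adically complete domain, where $\pi\neq0$.
\begin{enumerate}
\item[(i)] Suppose that $\pi$ is prime and $D$ is completely integrally
closed. Then either $D$ is Krull, or some principal ideal of $D$ has at
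least $2^{2^{\aleph_0}}$ minimal primes.
\item[(ii)] If $D$ is seminormal and weakly Krull, then $D[1/\pi]$ is a
Mori domain.
\end{enumerate}
\end{theorem}
\begin{proof}
In each part let $O$ be the ring described after $(*)$.

(i) Suppose $D$ is not Krull. By \eqref{primeeq}, neither is $A$. Apply
Lemma \ref{chainlem} to $A$ and choose $u_n\in J_n\setminus A$. After
multiplying by powers of $\pi$ we have $a\in D$ and $u_n\in O$. Then
$a\prod_{n\in S}u_n\in O\cap A=D$ for every finite $S$. Since
$u_n\notin D$, it is not almost integral over $D$. Now apply
Proposition \ref{manyprop}.

(ii) Let $0\neq f\in D$, and let $P_1,\ldots,P_r$ be the primes of
height 1 containing $f$. If $x\in\bigcap P_i$, then for large $k$ the
element $x^k/f$ lies in $D_P$ for every prime $P$ of height 1, hence in
$D$. So the radical of $fD$ is $\bigcap P_i$, and $fD$ has finitely
many minimal primes.

Let $P$ be a prime of height 1 with $\pi\notin P$, and let $T$ be the
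ring of elements almost integral over $D_P$. We claim that $T$ is
Krull. If not, Lemma \ref{chainlem} gives $0\neq a\in T$ and
$u_n\in F\setminus T$ with $a\prod_{n\in S}u_n\in T$ for all finite
$S$. Multiply $a$ by a non-zero element of $P$, and then by a suitable
element of $D\setminus P$. By Lemma \ref{locallem} we may thus assume
that $a\in D$ and that all these products lie in $D_P$. Each $u_n$ lies
in $D_Q$ for all but finitely many primes $Q$ of height 1. For
$Q\neq P$ there is $s\in Q\setminus P$, and $D_Q[1/s]=F$. So after
multiplying each $u_n$ by an element of $D\setminus P$, which is a unit
of $D_P$, we may also assume that $u_n\in D_Q$ for all $Q\neq P$. Then
$u_n\in O$, and $a\prod_{n\in S}u_n\in D$ for all finite $S$. Since
$u_n\notin T$, it is not almost integral over $D$. Proposition
\ref{manyprop} now contradicts the preceding paragraph. This proves the
claim, and by Lemma \ref{locallem} the ring $D_P$ is a Mori domain.

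Finally, $A=\bigcap D_P$, where $P$ runs over the primes of height 1
not containing $\pi$. For a divisorial ideal $I$ of $A$ put
$I^{P}=(D_P:(D_P:ID_P))$, a divisorial ideal of $D_P$. Then
$I\subseteq I^P\subseteq(D_P:(A:I))$, hence $I=\bigcap_PI^P$. Let
$I_1\subseteq I_2\subseteq\cdots$ be divisorial ideals of $A$. For
almost all $P$ we have $I_n^P=D_P$ for every $n$, and for each
remaining $P$ the chain $(I_n^P)_n$ stabilizes. So $(I_n)$ stabilizes.
\end{proof}

\begin{corollary}\label{lastcor}
Let $R$ be a completely integrally closed domain which is not Krull.
Then some principal ideal of $R[[X]]$ has at least $2^{2^{\aleph_0}}$
minimal primes. In particular, $R[[X]]$ is not weakly Krull.
\end{corollary}
\begin{proof}
The ring $R[[X]]$ is completely integrally closed
\cite[Theorem 13.9]{Gi}, and it is not Krull by Corollary
\ref{seriescor}. Apply Theorem \ref{secondth}(i) with $\pi=X$. The last
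assertion follows from the first paragraph of the proof of Theorem
\ref{secondth}(ii).
\end{proof}

\begin{remark}
(i) The bound in Corollary \ref{lastcor} is attained whenever $R$ is
countable, since $R[[X]]$ then has only $2^{2^{\aleph_0}}$ subsets. We
do not know whether Theorem \ref{secondth}(i) holds for non-prime
$\pi$, with ``$D[1/\pi]$ is Krull'' as the first alternative.

(ii) Seminormality cannot be omitted from Theorem \ref{secondth}(ii).
Let $L$ be a field of characteristic 2 which has infinite degree over
$k=L^2$. Let $W$ be the kernel of a non-zero $k$-linear map
$\varphi\colon L\to k$. Put
$$R=k+WY+Y^2L[[Y]],\qquad D=R[[X]],\qquad\pi=X.$$
The square of every element of $L[[Y,X]]$ lies in $D$, so these two
rings have homeomorphic spectra. Thus $D$ is local of dimension 2, and
a non-zero element lies in finitely many primes of height 1. If
$x\in D_P$ for all primes $P$ of height 1, then the ideal of
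denominators of $x$ contains a power of $X$ and a power of $Y^2$. Hence
$x\in D[1/X]\cap\Quot(R)[[X]]=D$. So $D$ is weakly Krull.

Now let $z_1=1,z_2,z_3,\ldots\in L$ be linearly independent over $k$.
The divisorial ideals $I_n=\bigcap_{i\le n}z_i^{-1}A$ of $A=D[1/X]$ all
contain $Y^2$. For $\alpha\in L$ we have $\alpha Y\in I_n$ if and only
if $\varphi(\alpha z_i)=0$ for all $i\le n$. The functionals
$\alpha\mapsto\varphi(\alpha z_i)$ are linearly independent, so the
$I_n$ strictly decrease. Hence the $Y^2(A:I_n)$ form a strictly
ascending chain of integral divisorial ideals, and $A$ is not a Mori
domain. \qed
\end{remark}

\end{document}
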